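\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathsf T}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\VPnc}{\mathsf{VP}_{\mathrm{nc}}}
\newcommand{\VNPnc}{\mathsf{VNP}_{\mathrm{nc}}}
\newcommand{\ent}[3]{\langle #1|#2|#3\rangle}

\title{Noncommutative Factor Closure by Companion Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arvind and Joglekar that, over every field, factors of low-degree noncommutative polynomials with small circuits have small circuits. Given $f=agb$, we write down companion-type matrices $M_x$ of dimension $\deg a+\deg b+1$ for which one row of $a(M)$ and one column of $b(M)$ are unit vectors. An entry of $f(M)=a(M)g(M)b(M)$ is then $g$. This calculation replaces the pairing of automaton runs in the original proof, and it removes both cofactors at once.

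The bounds improve as well. If $f$ has degree at most $D$ and a circuit of size $s$, every factor has a circuit of size $O(sD^3)$, where the earlier bound for central factors was $O(sD^6)$. An optional further step gives $O(sD^2)$. For central factors of a size-$s$ formula we obtain $O(s^3)$ in place of $O(s^4)$. Closure of $\VNPnc$ and of algebraic branching programs follows from the same identity.
\end{abstract}

\section{Introduction}

Let $f=agb$ be a factorization of a nonzero polynomial in the free algebra $\F\langle X\rangle$. Suppose that $f$ has degree at most $D$ and a circuit of size $s$. How large a circuit does $g$ need? For commuting variables, the classical answer is due to Kaltofen~\cite{Kal89}. For noncommuting variables, Arvind and Joglekar~\cite{AJ26} recently proved a polynomial bound over every field. They obtain size $O(sD^3)$ if $a$ or $b$ is a scalar, in which case $g$ is a \emph{one-sided} factor. They obtain $O(sD^6)$ in the remaining case of a \emph{central} factor.

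We show that their theorem follows from a direct matrix calculation. The proof consists of Section~\ref{sec:matrices} and the first paragraph of Section~\ref{sec:circuit}, and it uses no outside result.

\subsection{Main results}

Size is arithmetic size, so that any element of $\F$ costs one input gate. The first statement contains the main theorem of~\cite{AJ26}, including its constructive part.

\begin{theorem}[Circuits for factors]\label{thm:size}
Let $\F$ be any field and $D\ge1$. If $f=agb\ne0$ has degree at most $D$ and a circuit of size $s$, then $g$ has a circuit of size $O(sD^3)$, whose syntactic degree is at most that of the given circuit.

This circuit can be built deterministically with $\poly(s,D)$ field operations from the circuit for $f$ and the following data: a longest word of $a$ with the coefficients in $a$ of all its prefixes, and a longest word of $b$ with the coefficients in $b$ of all its suffixes.
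\end{theorem}

Prefixes and suffixes include the empty word and the whole word. These are the cofactor data of~\cite{AJ26}; for a scalar cofactor they amount to its value. Left and right factors are the cases $a=1$ and $b=1$. Proposition~\ref{prop:square} sharpens the size to $O(sD^2)$.

\begin{theorem}[Formulas and closure]\label{thm:closure}
Over any field, if $f=agb\ne0$ has a formula of size $s$, then $g$ has a formula of size $O(s^3)$, and of size $O(s^2)$ when $a$ or $b$ is a scalar. The classes $\VPnc$ and $\VNPnc$ are closed under taking factors, as are polynomial-size formulas and algebraic branching programs (ABPs).
\end{theorem}

\subsection{The idea of the proof}

Consider $f=gb$. If we could enlarge $\F\langle X\rangle$, as a left module over itself, by a vector $e$ with $be=1$, then we would have $fe=g$. It takes only $q=\deg b$ new dimensions to do so. Let the letters of a longest word $v$ of $b$, read from the right, move $e=e_q$ down a chain $e_q,\ldots,e_1$, and let any wrong letter give zero. The only word of $b$ that steps off the end of the chain is $v$. The result of that last step is ours to choose, and we choose it to make $be=1$. A mirror image of the chain deals with a left cofactor.

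\subsection{Relation to earlier work}

The closest work is~\cite{AJ26}, which contains the only earlier proof we know. That proof has three steps. It defines a linear map $T$ by a weighted automaton, and shows that $T(rb)=r$ for each word $r$ by a sign-reversing bijection between runs on different inputs. It then identifies the sum over runs with an entry of a matrix evaluation. Finally, it treats a left cofactor by reversal and a second substitution.

We take from~\cite{AJ26} the choice of cofactor data, the use of a triangular substitution with one variable entry, and the ways of passing to formulas, ABPs and $\VNPnc$. When $a=1$, our matrices differ from theirs but define the same map $T$. Our contribution is the pair of identities in Lemma~\ref{lem:unit}, the two-sided substitution, and the improved bounds. The identities involve only the cofactors, whose words are too short to meet a correction term before their last step. Multiplicativity of evaluation does the rest, so no runs have to be described or matched.

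The ingredients are classical. In one variable, our chain is a companion matrix, or equivalently the feedback shift register for polynomial division~\cite{Pet61}. Matrix substitution in noncommutative circuits is used in~\cite{AMS10,AJR18}, and the latter paper treats homogeneous factorization. Detecting one-sided divisibility through the action of matrices on a vector is the idea of Bergman's Nullstellensatz~\cite[Theorem~6.3]{HM04}; see also~\cite{Vol24}. Its proof uses all polynomials up to a given degree modulo a left ideal, a space whose dimension is exponential in general. Schrempf~\cite{Sch19} studies a different noncommutative companion matrix, which is a linear representation of the entire polynomial.

\section{Polynomials, circuits, and evaluation}\label{sec:prelim}

We write $[w]P$ for the coefficient of the word $w$ in $P$. A \emph{longest word} of $P\ne0$ is a word of length $\deg P$ with nonzero coefficient. The concatenation of longest words of $P$ and $Q$ arises in $PQ$ in just one way, so degrees add. In particular, $f=agb\ne0$ implies $\deg a+\deg b\le\deg f$.

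A circuit is built from variables and field constants by binary sums and ordered binary products, and its size is its number of gates. A formula is a circuit whose graph is a tree. Constants have syntactic degree $0$ and variables have syntactic degree $1$; sums take the maximum and products add.

Let $M=(M_x)_{x\in X}$ be square matrices of one dimension, with entries in $\F\langle X\rangle$. Replacing each variable $x$ by $M_x$ and each scalar $\lambda$ by $\lambda I$ turns $P$ into a matrix $P(M)$. Since scalars commute with all entries, $P\mapsto P(M)$ is a homomorphism of $\F$-algebras.

\section{Matrices that remove both cofactors}\label{sec:matrices}

Fix $f=agb\ne0$, and let $p=\deg a$ and $q=\deg b$. Choose longest words $u=u_p\cdots u_1$ of $a$ and $v=v_1\cdots v_q$ of $b$. We assume throughout that $[u]a=[v]b=1$. This is arranged by rescaling $a$, $b$ and $f$, at the cost of one scalar multiplication. Put
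\[
 \alpha_i=[u_p\cdots u_{i+1}]a\quad(1\le i\le p),
 \qquad
 \beta_j=[v_{j+1}\cdots v_q]b\quad(1\le j\le q).
\]
Thus $\alpha_p$ and $\beta_q$ are the constant terms.

\subsection{The matrices}

Index rows and columns by $-p,\ldots,0,\ldots,q$, with unit column vectors $e_{-p},\ldots,e_q$. The matrix $M_x$ has $x$ in position $(0,0)$. For $j\ge1$, its column $j$ is zero unless $x=v_j$, and
\begin{equation}\label{eq:columns}
 M_{v_1}e_1=e_0-\sum_{j=1}^q\beta_je_j,
 \qquad
 M_{v_j}e_j=e_{j-1}\quad(2\le j\le q).
\end{equation}
For $i\ge1$, its row $-i$ is zero unless $x=u_i$, and
\begin{equation}\label{eq:rows}
 e_{-1}^\T M_{u_1}=e_0^\T-\sum_{i=1}^p\alpha_ie_{-i}^\T,
 \qquad
 e_{-i}^\T M_{u_i}=e_{-(i-1)}^\T\quad(2\le i\le p).
\end{equation}
All other entries are zero. The two rules agree where they overlap: both put zero at every position $(-i,j)$ with $i,j\ge1$. If $q=0$ or $p=0$, the corresponding rule is absent.

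Group the indices as negative, zero and positive. Each $M_x$ is block upper triangular, with middle block $x$ and scalar outer diagonal blocks. Diagonal blocks add and multiply separately, so for every polynomial $P$,
\begin{equation}\label{eq:block}
 P(M)=\begin{pmatrix}A_P&*&*\\0&P&*\\0&0&B_P\end{pmatrix},
 \qquad\text{where $A_P$ and $B_P$ have entries in $\F$.}
\end{equation}

\subsection{The extraction identity}

\begin{lemma}\label{lem:unit}
$b(M)\,e_q=e_0$ and $e_{-p}^\T\,a(M)=e_0^\T$.
\end{lemma}
\begin{proof}
If $q=0$, then $b=1$ and the first identity is trivial. Otherwise, apply a word $w$ of length at most $q$ to $e_q$, one letter at a time from the right. By~\eqref{eq:columns},
\[
 w(M)\,e_q=
 \begin{cases}
 e_j&\text{if $w=v_{j+1}\cdots v_q$ with $1\le j\le q$},\\
 e_0-\sum_j\beta_je_j&\text{if $w=v$},\\
 0&\text{if $w$ is not a suffix of $v$}.
 \end{cases}
\]
Every word of $b$ has length at most $q$. Summing with the coefficients of $b$ gives
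\[
 b(M)\,e_q=\sum_j\beta_je_j+\Bigl(e_0-\sum_j\beta_je_j\Bigr)=e_0.
\]
The second identity is the same calculation with~\eqref{eq:rows}: words of length at most $p$ act on $e_{-p}^\T$ from their left end, and prefixes of $u$ take the place of suffixes of $v$.
\end{proof}

\begin{theorem}[Removal of both cofactors]\label{thm:remove}
The entry of $f(M)$ in position $(-p,q)$ is $g$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unit} and~\eqref{eq:block},
\[
 e_{-p}^\T\,f(M)\,e_q=e_{-p}^\T\,a(M)\;g(M)\;b(M)\,e_q=e_0^\T\,g(M)\,e_0=g.\qedhere
\]
\end{proof}

\begin{remark}[An example]
For $a=1$ and $b=xy+\beta_1y+\beta_2$, the matrices are
\[
 M_x=\begin{pmatrix}x&1&0\\0&-\beta_1&0\\0&-\beta_2&0\end{pmatrix},
 \qquad
 M_y=\begin{pmatrix}y&0&0\\0&0&1\\0&0&0\end{pmatrix}.
\]
The last column of $b(M)$ is $(1,0,0)^\T$, so the last column of $(gb)(M)$ is $(g,0,0)^\T$. Adding multiples of $x$, $x^2$, $yx$ or $y^2$ to $b$ changes nothing, since these words send $e_2$ to zero.
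\end{remark}

\section{Implementing the substitution in a circuit}\label{sec:circuit}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The matrices have dimension $n=p+q+1\le D+1$, and their entries are read off from the supplied data. Run the circuit for $f$ on them, carrying out each matrix sum or product entry by entry with $O(n^3)$ gates. By Theorem~\ref{thm:remove}, entry $(-p,q)$ of the output is $g$. This constructs a circuit of size $O(sD^3)$ with $\poly(s,D)$ operations. Each entry of $M_x$ is $x$ or a constant, so by induction no entry has larger syntactic degree than the gate it comes from.
\end{proof}

The main theorem is now proved. For the refinements, we record what~\eqref{eq:block} says about a product. For $\xi,\eta\in\F^n$, write $\ent\xi P\eta=\xi^\T P(M)\eta$. In the product of the row $\xi^\T P(M)$ and the column $Q(M)\eta$, separate the negative, zero and positive indices. This gives
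\begin{equation}\label{eq:product}
 \ent\xi{PQ}\eta=\ent{\xi'}Q\eta+\ent\xi P{e_0}\ent{e_0}Q\eta+\ent\xi P{\eta'}.
\end{equation}
Here $\xi'$ keeps the negatively indexed coordinates of $\xi^\T P(M)$, and $\eta'$ keeps the positively indexed coordinates of $Q(M)\eta$; their other coordinates are zero. By~\eqref{eq:block}, both vectors lie in $\F^n$, and they are computed from $\xi,A_P$ and from $\eta,B_Q$. Moreover, $\xi'=0$ if $\xi=e_0$, and $\eta'=0$ if $\eta=e_0$.

\begin{proposition}[A smaller circuit]\label{prop:square}
Theorem~\ref{thm:size} holds with size $O(sD^2)$.
\end{proposition}
\begin{proof}
Discard the gates that do not lead to the output, and precompute the scalar blocks $A_P,B_P$ at every gate $P$. Build circuitry only for row $0$ and column $0$ of each $P(M)$. By~\eqref{eq:product}, an entry in row $0$ of $(PQ)(M)$ is a product of two row-$0$ entries plus a scalar combination of the entries in row $0$ of $P(M)$. Column $0$ is symmetric. This takes $O(n^2)$ gates per original gate.

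At each product gate $PQ$, also form the $n^2$ products $P(M)_{i,0}\,Q(M)_{0,j}$. Let $W$ be the $\F$-span of all these products, the input variables and $1$. By~\eqref{eq:product} and induction on the gates, every entry of the matrix at every gate lies in $W$. Hence $g$ is a linear combination of $O(sn^2)$ polynomials already computed. The induction finds its coefficients with $\poly(s,n)$ field operations. As before, nothing built at a gate exceeds that gate's syntactic degree.
\end{proof}

\section{Formulas and algebraic branching programs}\label{sec:models}

\subsection{Formulas}

\begin{lemma}\label{lem:formula}
Let a polynomial $R$ have a formula with $m$ leaves, and let $\xi,\eta\in\F^n$. Then $\ent\xi R\eta$ has a formula with at most $3m^3$ leaves. If $\xi=e_0$ or $\eta=e_0$, then $3m^2$ leaves suffice.
\end{lemma}
\begin{proof}
Induct on the formula, for all $\xi,\eta$ simultaneously. At a leaf, $\ent\xi R\eta$ has the form $\lambda x+\mu$, which needs three leaves. At a sum, add the two formulas given by induction. At a product $R=PQ$, use~\eqref{eq:product}, and let the subformulas for $P$ and $Q$ have $k$ and $l$ leaves.

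If $\xi=e_0$, the first term vanishes and $\ent{e_0}P{e_0}=P$. The number of leaves is then at most $k+3l^2+3k^2\le3(k+l)^2$. The case $\eta=e_0$ is symmetric. In general, the quadratic bound applies to both factors of the middle term, and the total is at most
\[
 3l^3+(3k^2+3l^2)+3k^3\le3(k+l)^3.\qedhere
\]
\end{proof}

Theorem~\ref{thm:remove} says that $g=\ent{e_{-p}}f{e_q}$. A formula with $m$ leaves has $2m-1$ gates, and a scalar cofactor means $p=0$ or $q=0$. The lemma therefore gives both formula bounds of Theorem~\ref{thm:closure}.

\subsection{Algebraic branching programs}

A layered ABP of length $\ell$ and width $w$ expresses $f$ as a product $L_1\cdots L_\ell$ of matrices of affine linear forms. These have at most $w$ rows and columns, the first being a row and the last a column. Replace each entry $L$ by the block $L(M)$, whose entries are again affine. The product becomes $f(M)$. Keeping row $-p$ of the first matrix and column $q$ of the last gives an ABP for $g$, of length $\ell$ and width at most $wn\le w(\ell+1)$.

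\section{Closure of VP and VNP}\label{sec:classes}

We use the nonuniform classes of~\cite{AJR16}, whose families have polynomial degree and polynomially many variables. Closure of $\VPnc$ is immediate from Theorem~\ref{thm:size}.

A family in $\VNPnc$ is given by sums
\[
 f(X)=\sum_{\sigma\in\{0,1\}^t}G(X,\sigma),
\]
where $t$, the circuit size $s$ of $G(X,z_1,\ldots,z_t)$, and a bound $d\ge1$ on its degree are all polynomial. Given $f=agb\ne0$, form $M$ as above and let $H$ be the $(-p,q)$ entry of $G(M,z_1I,\ldots,z_tI)$. All substituted entries have degree at most one, so $\deg H\le d$. Since $p+q\le\deg f\le d$, entrywise simulation gives $H$ a circuit of size $O(sd^3)$. Assigning scalars to the $z_i$ respects sums and products, so $H(X,\sigma)$ is the $(-p,q)$ entry of the polynomial $G(X,\sigma)$ evaluated at $M$. By linearity and Theorem~\ref{thm:remove},
\[
 \sum_{\sigma\in\{0,1\}^t}H(X,\sigma)=f(M)_{-p,q}=g.
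\]
This completes the proof of Theorem~\ref{thm:closure}.

\paragraph{Closing remark.}
As in~\cite{AJ26}, the construction takes the cofactor data as given. It does not find them from the circuit, and it does not bound their binary length over $\mathbb Q$. The oracle factorization algorithms of~\cite{AJ26} are applications of the size bound. We have not reproved them, and they can use the bounds above without change.

\end{document}
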